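\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\lo}{\mathsf{o}}
\newcommand{\lu}{\mathsf{u}}
\newcommand{\lw}{\mathsf{w}}

\title{Counting Kronecker submodules degree by degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We give a short proof of Sz\'ant\'o's formulas for the
cardinalities of Kronecker quiver Grassmannians over a finite field.
A submodule of an indecomposable preprojective module is a pair of spaces
of polynomials, which we build one degree at a time. This single count
gives the preprojective, preinjective and regular formulas. We also derive
the reflection recursions for arbitrary modules without Hall algebras.

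\bigskip

\begin{center}{\bf Introduction}\end{center}
\medskip

Let $k=\mathbb F_q$. A Kronecker module $M=(M_1,M_2;\alpha,\beta)$
consists of two finite dimensional $k$-spaces and two linear maps
$\alpha,\beta:M_2\to M_1$. A submodule is a pair $N=(U,W)$ of subspaces
$U\subseteq M_1$, $W\subseteq M_2$ with $\alpha W+\beta W\subseteq U$, and
$\udim N=(\dim U,\dim W)$. For $a,b\in\mathbb Z$, the submodules with
$\udim N=(a,b)$ form the quiver Grassmannian $Gr_{(a,b)}(M)$. We put
$$A^M_{a,b}=|Gr_{(a,b)}(M)|.$$

In \cite{CZ} Caldero and Zelevinsky, motivated by cluster algebras, compute
the Euler characteristics of the corresponding complex varieties for
indecomposable $M$. They use Schubert cells and obtain products of two
binomial coefficients.

In \cite{Sz} Sz\'ant\'o expresses $A^M_{a,b}$ as a product of two Gaussian
coefficients when the indecomposable $M$ is preprojective, preinjective, or
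regular at a point of degree one. He obtains recursions from the
Ringel-Hall algebra and reflection functors, and solves them by three
inductions based on a $q$-analogue of Nanjundiah's identity.

In \cite{CE} Cerulli Irelli and Esposito give a geometric proof. It uses a
stratification into smooth pieces, the Bia{\l}ynicki-Birula theorem, torus
weights on Hom spaces and $\ell$-adic cohomology. Alvarez and Lee \cite{AL}
find explicit equations for the cells in the preprojective case. The same
products occur as Poincar\'e polynomials in two other settings. The
preprojective Grassmannians are varieties of graded ideals in two
variables, studied through initial ideals by G\"ottsche \cite{Go} and by
Iarrobino and Yam\'eogo \cite{IY}. The regular ones are regular nilpotent
partial Hessenberg varieties, for which see Horiguchi \cite{Ho}.

In this note we prove the three formulas
\cite[Theorems 4.1, 4.3, 4.6]{Sz}, for all $q$ and all $a,b\in\mathbb Z$,
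from the matrices of the modules and the $q$-Pascal rule. Sorting
submodules by leading terms is an idea of the works above, and our words
encode the torus fixed points of \cite{CE}. Intersecting with a fixed
submodule is also a standard device (see \cite{CEFR,RW}). The
simplification is that, when the degrees are taken in increasing order,
each step is the free choice of at most one monic polynomial modulo a
subspace. No equations have to be solved, the total splits at once into two
factors, and the regular case is a part of the preprojective sum. The proof
ends in Section 4 and makes no use of Section 5, which treats the
recursions.

\section{\bf Facts on Kronecker modules}

We recall the normal forms of the modules concerned (see
\cite[Section 4.3]{Be}). They may be taken as definitions.

Let $V_i\subset k[x]$ be the space of polynomials of degree at most $i$,
with $V_i=0$ for $i<0$. The preprojective indecomposable of dimension
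$(n+1,n)$, $n\geq0$, is
$$P_n=(V_n,V_{n-1};\ f\mapsto f,\ f\mapsto xf).$$
Its submodules are the pairs $(U,W)$ with $W+xW\subseteq U$, and we have a
chain $0=P_{-1}\subset P_0\subset P_1\subset\cdots$.

The dual of a module $M$ of dimension $(m,n)$ is
$DM=(M_2^*,M_1^*;\alpha^*,\beta^*)$. The bijection
$(U,W)\mapsto(W^\perp,U^\perp)$ shows that
\begin{equation}\label{dual}
A^M_{a,b}=A^{DM}_{n-b,\,m-a}.
\end{equation}
The preinjective indecomposable of dimension $(n,n+1)$ is $I_n=DP_n$.

Let $J$ be the nilpotent Jordan block of size $t\geq1$. The regular
indecomposables $R_p(t)$ at the points $p\in\mathbb P^1_k$ of degree one
are $(k^t,k^t;1,\lambda+J)$, for $\lambda\in k$, and $(k^t,k^t;J,1)$. They
all have the same submodules, namely the pairs with $W+JW\subseteq U$. The
last of them is $P_t/P_0$, written in the bases $x,\dots,x^t$ and
$1,\dots,x^{t-1}$. So for every such $p$
\begin{equation}\label{reg}
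A^{R_p(t)}_{a,b}=|\{N\in Gr_{(a+1,b)}(P_t)\mid N\supseteq P_0\}|.
\end{equation}

\section{\bf An identity for Gaussian coefficients}

As in \cite{Sz}, for $a,l\in\mathbb Z$ we write
$G^l_a=\prod_{j=1}^{l}\frac{q^{a-j+1}-1}{q^j-1}$ if $l\geq0$ and $G^l_a=0$
if $l<0$. For $a\geq 0$ we have $G^l_a=G^{a-l}_a$. The next lemma is
classical.

\begin{lemma}\label{gauss}
For $c,r\geq0$ we have, summing over integers $c_j\geq0$,
$$\sum_{c_0+\dots+c_r=c}q^{c_1+2c_2+\dots+rc_r}=G^r_{c+r}=G^c_{c+r}.$$
\end{lemma}

\begin{proof}
Call the sum $S(c,r)$. It equals $1$ if $c=0$ or $r=0$. Otherwise,
separating $c_0>0$ from $c_0=0$ gives $S(c,r)=S(c-1,r)+q^cS(c,r-1)$. The
numbers $G^r_{c+r}$ have the same initial values, and they satisfy the same
recursion because $q^{c+r}-1=(q^c-1)+q^c(q^r-1)$.
\end{proof}

\section{\bf The count by degrees}

We name three vectors by letters: $\lo=(0,0)$, $\lu=(1,0)$, $\lw=(1,1)$.

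\begin{lemma}\label{step}
Let $i\geq0$ and let $N'=(U',W')$ be a submodule of $P_{i-1}$ of dimension
$(a',b')$. For a submodule $N$ of $P_i$ with $N\cap P_{i-1}=N'$, the
difference $\udim N-\udim N'$ is $\lo$, $\lu$ or $\lw$. The number of such
$N$ is

{\rm a)} $1$ for $\lo$;

{\rm b)} $q^{i-a'}$ for $\lu$;

{\rm c)} $q^{a'-b'-1}$ for $\lw$ if $U'\not\subseteq V_{i-2}$, and $0$ if
$U'\subseteq V_{i-2}$.
\end{lemma}

\begin{proof}
Write $N=(U,W)$, so that $U'=U\cap V_{i-1}$ and $W'=W\cap V_{i-2}$. These
have codimension at most one in $U$ and $W$.

Suppose $W=W'$. Then either $N=N'$, which gives a), or $U=U'\oplus kg$ with
$g$ monic of degree $i$. Each of the $q^i$ such polynomials gives a
submodule of the required kind, and two give the same one exactly when they
are congruent modulo $U'$. This gives b).

Suppose $W\neq W'$, so $W=W'\oplus kf$ with $f$ monic of degree $i-1$. Then
$f\in U\cap V_{i-1}=U'$. Moreover $xf\in U$ has degree $i$, so
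$$N=(U'\oplus k\,xf,\ W'\oplus kf).$$
Conversely, this formula gives a submodule of the required kind for each
monic $f\in U'$ of degree $i-1$, and two such $f$ give the same one exactly
when they are congruent modulo $W'$. If $U'\subseteq V_{i-2}$ there is no
such $f$. Otherwise they form a coset of $U'\cap V_{i-2}$, a space of
dimension $a'-1$ containing $W'$. This gives c).
\end{proof}

Define the \emph{word} of a submodule $N$ of $P_n$ to be
$s_0s_1\cdots s_n$, where
$$s_i=\udim(N\cap P_i)-\udim(N\cap P_{i-1})\in\{\lo,\lu,\lw\}.$$
Thus $\udim N=(a,b)$ means that the word has $b$ letters $\lw$, $a-b$
letters $\lu$ and $n+1-a$ letters $\lo$.

\begin{proposition}\label{words}
The words of the submodules of $P_n$ are the words of length $n+1$ of the
form
\begin{equation}\label{word}
\lo^{c_0}\,(\lu\,\lw^{b_1}\lo^{c_1})\cdots(\lu\,\lw^{b_d}\lo^{c_d}),
\qquad d,b_j,c_j\geq0.
\end{equation}
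The number of submodules with the word \eqref{word} is
\begin{equation}\label{weight}
q^{\sum_{j=0}^d(d-j)c_j}\cdot q^{\sum_{j=1}^d(j-1)b_j}.
\end{equation}
\end{proposition}

\begin{proof}
Fix a word and choose $N\cap P_0,\dots,N\cap P_n$ in turn by
Lemma~\ref{step}. At step $i$, the number of earlier letters $\lo$ is
$i-a'$ and the number of earlier letters $\lu$ is $a'-b'$. The condition
$U'\not\subseteq V_{i-2}$ says that $i\geq1$ and $s_{i-1}\neq\lo$.

So a word occurs exactly when each $\lw$ comes directly after a $\lu$ or a
$\lw$. Cutting such a word before each $\lu$ writes it uniquely in the form
\eqref{word}. There is one choice at each $\lo$, there are
$q^{c_0+\dots+c_{j-1}}$ choices at the $j$-th $\lu$, and there are
$q^{j-1}$ choices at each $\lw$ of the $j$-th bracket. The product of these
numbers is \eqref{weight}.
\end{proof}

\section{\bf Formulas for $P_n$, $I_n$ and $R_p(t)$}

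Throughout this section $n\geq0$, $t\geq1$ and $a,b\in\mathbb Z$.

\begin{theorem}\label{P}
$A^{P_n}_{a,b}=\begin{cases}
0&\text{if $a<0$ or $b<0$,}\\
1&\text{if $a=b=0$,}\\
G^{n+1-a}_{n+1-b}\,G^{a-b-1}_{a-1}&\text{otherwise.}
\end{cases}$
\end{theorem}

\begin{proof}
The first two cases are clear. In the third put $d=a-b$ and $c=n+1-a$. If
$c<0$ or $d\leq0$, both sides vanish, since a word \eqref{word} without
$\lu$ belongs to the zero submodule. Otherwise Proposition~\ref{words} and
Lemma~\ref{gauss} (with the $c_j$ in reverse order) give
$$A^{P_n}_{a,b}
=\Bigl(\sum_{c_0+\dots+c_d=c}q^{\sum(d-j)c_j}\Bigr)
 \Bigl(\sum_{b_1+\dots+b_d=b}q^{\sum(j-1)b_j}\Bigr)
=G^{c}_{c+d}\,G^{d-1}_{b+d-1},$$
which is the stated product.
\end{proof}

\begin{theorem}\label{I}
$A^{I_n}_{a,b}=\begin{cases}
0&\text{if $a>n$ or $b>n+1$,}\\
1&\text{if $a=n$ and $b=n+1$,}\\
G^{a-b}_{n-b}\,G^{b}_{a+1}&\text{otherwise.}
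\end{cases}$
\end{theorem}

\begin{proof}
By \eqref{dual} we have $A^{I_n}_{a,b}=A^{P_n}_{n+1-b,\,n-a}$, and the three
cases are those of Theorem~\ref{P}.
\end{proof}

\begin{theorem}\label{R}
If $p\in\mathbb P^1_k$ has degree one, then
$$A^{R_p(t)}_{a,b}=\begin{cases}
0&\text{if $a<0$ or $b<0$,}\\
G^{t-a}_{t-b}\,G^{a-b}_{a}&\text{otherwise.}
\end{cases}$$
\end{theorem}

\begin{proof}
We may assume $a,b\geq0$. Put $d=a+1-b$ and $c=t-a$. By \eqref{reg} we have
to count the submodules of $P_t$ of dimension $(a+1,b)$ whose word begins
with $\lu$. If $c<0$ or $d\leq0$ there are none, and the stated product
vanishes. Otherwise we sum \eqref{weight} over the words with $c_0=0$:
$$A^{R_p(t)}_{a,b}
=\Bigl(\sum_{c_1+\dots+c_d=c}q^{\sum(d-j)c_j}\Bigr)
 \Bigl(\sum_{b_1+\dots+b_d=b}q^{\sum(j-1)b_j}\Bigr)
=G^{c}_{c+d-1}\,G^{d-1}_{b+d-1}.$$
This is the stated product.
\end{proof}

\begin{remark}
At $q=1$ each word contributes $1$, and the three formulas become the
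products of binomial coefficients found in \cite{CZ}.
\end{remark}

\section{\bf The recursions for $M$ arbitrary}

The algorithm for arbitrary modules in \cite[Section 5]{Sz} rests on the
recursions of \cite[Theorem 3.2]{Sz}. We did not need them, but they too
have a direct proof. It is the counting version of an argument for Euler
characteristics in \cite[Section 3]{CZ}. We use the classical
$q$-Vandermonde identity
\begin{equation}\label{vand}
G^l_{r+s}=\sum_{c\geq0}q^{c(r-l+c)}\,G^{l-c}_r\,G^c_s
\qquad(l,r,s\in\mathbb Z).
\end{equation}
See \cite[Section 3.3]{An} for $r,s\geq0$. The general case follows because,
for fixed $l$, both sides are polynomials in $q^r$ and $q^s$.

Let $L$ be the kernel of $(\alpha,\beta):M_2\oplus M_2\to M_1$. The two
reflections of $M$ are $M^+=(M_2,L;\mathrm{pr}_1,\mathrm{pr}_2)$ and
$M^-=D((DM)^+)$.

\begin{proposition}
Let $\udim M=(m,n)$, $t=\dim(\ker\alpha\cap\ker\beta)$ and
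$a,b\in\mathbb Z$. Then

{\rm a)} $\displaystyle A^M_{a,b}=\sum_{c\geq0}
q^{c(2b-a+c)}\,G^c_{m-2b}\,A^{M^+}_{b,\,2b-a+c}$;

{\rm b)} $\displaystyle A^M_{a,b}=\sum_{c\geq0}
q^{c(2m-n-2a+b+c)}\,G^c_{2a-2m+n}\,A^{M^-}_{2a-b+t-c,\,a}$.
\end{proposition}

\begin{proof}
a) Fix $W\subseteq M_2$ of dimension $b$ and let
$r=\dim(L\cap(W\oplus W))$. Then $\alpha W+\beta W$ has dimension $2b-r$.
By \eqref{vand}, the number of submodules $(U,W)$ of $M$ with $\dim U=a$ is
$$G^{a-2b+r}_{m-2b+r}
=\sum_{c\geq0}q^{c(2b-a+c)}\,G^c_{m-2b}\,G^{2b-a+c}_r.$$
Here $G^{2b-a+c}_r$ is the number of submodules $(W,Z)$ of $M^+$ with
$\dim Z=2b-a+c$. Now sum over $W$.

b) Apply a) to $A^{DM}_{n-b,\,m-a}$ and use \eqref{dual} on both sides,
noting that $\udim(DM)^+=(m,2m-n+t)$.
\end{proof}

\begin{remark}
Part a) is \cite[Theorem 3.2 a)]{Sz}. Part b) agrees with
\cite[Theorem 3.2 b)]{Sz} when $t=0$, the only case used there for the
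closed formulas. For $t>0$ the formula printed in that preprint should be
replaced by the one above: for $M=I_0$ and $(a,b)=(0,1)$ it gives $0$
instead of $1$.
\end{remark}

\end{document}
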